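\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\dx{\,dx}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\rr{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\VV{\mathcal{V}}

\begin{document}
\title{Discrete double-porosity models\\ by averaging over translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Double-porosity energies arise in the homogenization of periodic media where stiff connected phases coexist with a much softer one (see \cite{ADH} for the model, and \cite{BCP} for its variational theory in the continuum, based on the extension theorem of \cite{ACDP}). On a lattice, the quadratic prototype is
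\[
\sum_{\text{strong bonds}}\e^d\Bigl|\frac{u_k-u_{k'}}{\e}\Bigr|^2
+\sum_{\text{weak bonds}}\e^d|u_k-u_{k'}|^2+\sum_{\text{sites}}\e^d|u_k|^2 ,
\]
with sites $k$ in $\ZZ^d\cap\Omega/\e$. If the strong bonds form $N$ infinite connected graphs, each graph carries its own macroscopic field $u_j$, and the $\Gamma$-limit (see \cite{GCB}) has the form
\[
\sum_{j=1}^N\int_\Omega f^j_{\hom}(\nabla u_j)\dx+\int_\Omega\varphi(u_1,\ldots,u_N)\dx .
\]

Braides, Chiad\`o Piat and Piatnitski \cite[Theorem 5.1]{BCP2} obtained such a limit for non-convex energies of $p$-growth on vector-valued functions. They treat the hard phases through the compactness and integral-representation theory of Alicandro and Cicalese \cite{AC}. For the soft phase they use two cell problems, one free and one with zero boundary data, and compare them by a boundary-layer estimate. A free and a constrained cell problem are also compared in the later results for spin systems \cite{BCS} and fractional energies \cite{BDP}.

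In this paper we prove the theorem, including the homogenization of the hard phases, from one counting inequality: the energy seen through a window, averaged over the positions of the window, is at most the volume of the window times the mean energy density. In the lower bound we slide a cube over the given sequence and apply Fatou's lemma. Thin frames carry little energy on average, so a single cut-off function suffices. In the upper bound we join pieces of free almost minimizers on a very large cube, and the same inequality provides a translation for which the seams are cheap. No integral representation, De Giorgi slicing or second cell problem for $\varphi$ is needed. The only outside results are textbook facts on Sobolev spaces, listed in Section~\ref{not}.

The model, the limit densities and the extension by cell averages are those of \cite{BCP2}. Lower bounds by sliding windows come from Alberti and M\"uller \cite{AM} and Sandier and Serfaty \cite{SS} (see \cite{BSS} for an application to non-convex homogenization), and are close to periodic unfolding \cite{CDD}. The comparison with a tangent affine map is that of the blow-up method \cite{FM}, and the tiling arguments for $f^j_{\hom}$ are classical \cite{BDF}.

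One correction to the statement is unavoidable. As printed in the arXiv version of \cite{BCP2}, to which all our comments refer, it can fail when a finite hard component is cut off from all the infinite ones and the lower-order term oscillates faster and faster at infinity (Example~\ref{ex1}). We prove the statement under a mild condition excluding this. Under the original hypotheses alone, we prove that it holds after adding suitable constants to the energies.

\section{Notation and an averaging inequality}\label{not}
Fix positive integers $d,m,N,T$, an exponent $p>1$ and a bounded Lipschitz open set $\Omega\subset\rr^d$. \emph{Periodic} means invariant under translations in $T\ZZ^d$, and lattice distances are taken in the maximum norm. We write $Q_K=[-K/2,K/2)^d$.

The lattice $\ZZ^d$ is partitioned into periodic sets $A_0,\ldots,A_N$, and $P_0,\ldots,P_N\subset\ZZ^d$ are finite symmetric sets containing $0$. An ordered pair $(k,k')$ of distinct sites is a \emph{strong bond} if $k,k'\in A_j$ and $k-k'\in P_j$ for some $j\ge1$. It is a \emph{weak bond} if $k-k'\in P_0$ and no $A_j$ with $j\geq1$ contains both sites.

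Each $A_j$ with $j\ge 1$ is assumed to have exactly one infinite component $C_j$ with respect to strong bonds. By uniqueness $C_j$ is periodic. We set $\CC=\bigcup_jC_j$, and call the finite components of $A_1,\ldots,A_N$ \emph{islands}. If $k$ lies in an island, $k^*$ denotes the lexicographically first site of that island; otherwise $k^*=k$. A site is \emph{anchored} if it lies in $\CC$ or is joined to $\CC$ by a path of bonds of either kind. The other sites are \emph{floating}.

The densities $f(k,k',z)\ge0$ and $g(k,z)\ge0$, with $z\in\rr^m$, are periodic in the bond $(k,k')$ and in the site $k$ (periodicity is tacit in \cite{BCP2}). For $h=f(k,k',\cdot)$ and $h=g(k,\cdot)$ we assume
\begin{equation}\label{growth}
h(z)\le c_0(1+|z|^p),\qquad |h(z)-h(z')|\le c_0|z-z'|\bigl(1+|z|^{p-1}+|z'|^{p-1}\bigr),
\end{equation}
and moreover, with $c_1>0$,
\begin{equation}\label{coer}
f(k,k',z)\ge c_1(|z|^p-1),\qquad f(k,k',\cdot)\text{ is positively $p$-homogeneous on weak bonds.}
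\end{equation}
The letter $c$ denotes constants that may depend on the data, the target function and a bound for the energies. Dependence on a parameter is displayed, as in $c(K)$. For $|w|\le1$ the assumptions give
\begin{equation}\label{pert}
\begin{aligned}
f(k,k',z+w)&\le f(k,k',z)+c|w|\bigl(1+f(k,k',z)\bigr),\\
g(k,z+w)&\le g(k,z)+c|w|(1+|z|^p).
\end{aligned}
\end{equation}

For a bounded set $A\subset\rr^d$, let $H_j(v,A)$ be the sum of $f(k,k',v_k-v_{k'})$ over the strong bonds with both ends in $C_j\cap A$. Let $G(v,A)$ be the same sum over the strong bonds with both ends in $A\setminus\CC$, and let
\[
S(v,A)=\sum_{\substack{(k,k')\text{ weak}\\ k,k'\in A}}f(k,k',v_k-v_{k'})+\sum_{k\in \ZZ^d\cap A}g(k,v_k).
\]
By homogeneity on weak bonds, the energy of \cite{BCP2} for $u:\ZZ^d\cap\Omega/\e\to\rr^m$ is
\begin{equation}\label{fe}
F_\e(u)=\e^d\Bigl(\sum_{j=1}^NH_j(u/\e,\Omega/\e)+G(u/\e,\Omega/\e)+S(u,\Omega/\e)\Bigr).
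\end{equation}

We fix $R\in T\NN$ so large that, with $B_k=k+[-R,R]^d$,
\begin{itemize}
\item[(R1)] every bond and every island has diameter at most $R$;
\item[(R2)] two sites of $C_j$ within distance $T$ of a site $k$ are joined by a path of strong bonds in $B_k$;
\item[(R3)] every anchored site $k$ is joined to $\CC$ by a path in $B_k$.
\end{itemize}
Up to periodicity these are finitely many requirements, so $R$ exists. If $v$ has zero increments along the strong bonds of the islands, following the path in (R3) up to its first site in $\CC$ gives
\begin{equation}\label{anchor}
|v_k|^p\le c\Bigl(1+S(v,B_k)+\max_{\CC\cap B_k}|v|^p\Bigr)\qquad\text{for anchored }k.
\end{equation}

\begin{lemma}[averaging]\label{avg}
Let $E$ be one of $H_1,\ldots,H_N,S$, and let $A=Q_K\setminus Q_L$, where $K>L\ge0$ are multiples of $T$ (and $Q_0=\emptyset$). For every bounded set $B$ and every $v$,
\begin{equation}\label{avg1}
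T^d\sum_{t\in T\ZZ^d:\ t+A\subset B}E(v,t+A)\le |A|\,E(v,B).
\end{equation}
In particular, set $v^x_k=v_{k+T\lfloor x/(\e T)\rfloor}$. If $\Omega'\Subset\Omega$ and $\e K$ is small enough, depending on $\Omega'$, then
\begin{equation}\label{avg2}
\int_{\Omega'}E(v^x,A)\dx\le|A|\,\e^dE(v,\Omega/\e).
\end{equation}
\end{lemma}

\begin{proof}
Each site lies in exactly $|A|/T^d$ of the sets $t+A$ with $t\in T\ZZ^d$. Hence each term of $E(v,B)$ is counted at most that many times in the sum, and all terms are non-negative. For \eqref{avg2}, note that $T\lfloor x/(\e T)\rfloor$ takes each value $t$ on a cube of volume $(\e T)^d$.
\end{proof}

For a sequence $u^\e$ we write $u^{\e,x}$ for $(u^\e)^x$. We shall use the following standard facts.
\begin{itemize}
\item[(S1)] A sequence bounded in $L^1_{\rm loc}$ with gradients bounded in $L^p_{\rm loc}$ is precompact in $L^p_{\rm loc}$.
\item[(S2)] If $u\in L^1_{\rm loc}(\Omega)$ and $\nabla u\in L^p(\Omega)$ then $u\in W^{1,p}(\Omega)$. Restrictions of functions in $C^\infty_c(\rr^d)$ are dense in $W^{1,p}(\Omega)$.
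\item[(S3)] If $u\in W^{1,p}(\Omega)$ and $\Omega'\Subset\Omega$, then $\|u(\cdot+y)-u-\nabla u\,y\|_{L^p(\Omega')}=o(|y|)$ as $y\to0$.
\end{itemize}

\section{Homogenization of a single hard phase}
Throughout this section $j\ge1$ is fixed and $H=H_j$.

\begin{definition}\label{ext}
On each cell $t+[0,T)^d\subset\Omega/\e$, $t\in T\ZZ^d$, let $\widetilde u^\e$ equal $u^\e$ at the sites of $C_j$, and the mean of these values at the other sites. Elsewhere set $\widetilde u^\e=0$. We say that $u^\e\to u$ \emph{on $C_j$} if the functions $\widetilde u^\e(x)=\widetilde u^\e_{\lfloor x/\e\rfloor}$ converge to $u$ in $L^1_{\rm loc}(\Omega;\rr^m)$.
\end{definition}

\begin{lemma}\label{reg}
Let $u^\e\to u$ on $C_j$, with $\e^dH(u^\e/\e,\Omega/\e)$ bounded. Then $u\in W^{1,p}(\Omega;\rr^m)$, and for each $\Omega'\Subset\Omega$ there are $\rho>0$ and $\sigma_\e\to0$ such that
\begin{equation}\label{close}
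\Bigl(\int_{\Omega'}|u^{\e,x}_k-u(x+\e k)|^p\dx\Bigr)^{1/p}\le\sigma_\e\qquad\text{for all $k\in C_j$ with $\e|k|\le\rho$.}
\end{equation}
\end{lemma}

\begin{proof}
For nearest neighbours $k,k'$ away from the boundary, (R2) and \eqref{coer} give
$|\widetilde u^\e_k-\widetilde u^\e_{k'}|^p\le c\e^p(1+H(u^\e/\e,B_k))$. Thus, for $\Omega''\Subset\Omega$ and small $\e$,
\begin{equation}\label{nn}
\sum_{\substack{k,k'\in\Omega''/\e\\ \text{nearest neighbours}}}\e^d|\widetilde u^\e_k-\widetilde u^\e_{k'}|^p\le c\e^p,
\end{equation}
with $c$ independent of $\Omega''$. So the piecewise-multilinear interpolations of $\widetilde u^\e$ have gradients bounded in $L^p_{\rm loc}$, with the same bound on all compact sets, and differ from $\widetilde u^\e$ by $O(\e)$ in $L^p_{\rm loc}$. By (S1) and (S2), $\widetilde u^\e\to u$ in $L^p_{\rm loc}$ and $u\in W^{1,p}$. Finally, $u^{\e,x}_k$ and $\widetilde u^\e(x+\e k)$ are values of $\widetilde u^\e$ at sites less than $T$ apart. By \eqref{nn} they differ by $O(\e)$ in $L^p(\Omega')$, uniformly for $\e|k|\le\rho$ if $\rho$ is small.
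\end{proof}

For an $m\times d$ matrix $\xi$, identified with the map $k\mapsto\xi k$, and an integer $K>2R$, set
\[
f^j_K(\xi)=K^{-d}\min\bigl\{H(\xi+\psi,Q_K):\ \psi=0\text{ outside }Q_{K-2R}\bigr\}.
\]
Each site of $C_j\cap Q_K$ is joined within $C_j\cap Q_K$ to a site outside $Q_{K-2R}$. Hence the minimum is attained, and for fixed $K$ the minimizers are uniformly bounded on $C_j$ when $\xi$ is bounded.

\begin{proposition}\label{fhom}
The functions $f^j_K$ are locally equi-Lipschitz, satisfy $0\le f^j_K(\xi)\le c(1+|\xi|^p)$, and converge as $K\to+\infty$ to a function $f^j_{\hom}$.
\end{proposition}

\begin{proof}
The choice $\psi=0$ gives the bound. Using the same $\psi$ for $\xi$ and a nearby $\xi'$, we get from \eqref{pert} that $f^j_K(\xi')\le f^j_K(\xi)+c|\xi-\xi'|(1+f^j_K(\xi))$. For $L>K$, copy a minimizer into each cube $t+Q_K\subset Q_{L-2R}$ with $t\in T\lceil K/T\rceil\ZZ^d$, and put $\psi=0$ elsewhere. At most $cL^d(1/K+K/L)$ bonds of $Q_L$ lie in none of these cubes, and $\psi$ vanishes at both their ends. Therefore $\limsup_Lf^j_L(\xi)\le f^j_K(\xi)+c(1+|\xi|^p)/K$, and we take the lower limit in $K$.
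\end{proof}

The same comparison shows that the limit is unchanged if the cubes are translated, or if $R$ is replaced by another fixed width exceeding the range of the bonds. So $f^j_{\hom}$ is the density of \cite[Theorem 3.3]{BCP2}.

\begin{theorem}[bounds for one hard phase]\label{hard}
{\rm(i)} Under the assumptions of Lemma {\rm\ref{reg}},
\[
\liminf_{\e\to0}\e^dH(u^\e/\e,\Omega/\e)\ge\int_\Omega f^j_{\hom}(\nabla u)\dx .
\]
{\rm(ii)} If $u\in C_c^\infty(\rr^d;\rr^m)$ and $K\in T\NN$, $K>2R$, there are $u^\e:C_j\to\rr^m$ such that
\[
|u^\e_k-u(\e k)|\le c(K)\e,\qquad
\limsup_{\e\to0}\e^dH(u^\e/\e,\Omega/\e)\le\int_\Omega f^j_K(\nabla u)\dx+\frac cK .
\]
\end{theorem}

\begin{proof}
(i) Fix $\Omega'\Subset\Omega$, $\theta\in(0,1/4)$, and a Lipschitz function $\chi:\rr^d\to[0,1]$ equal to $1$ on $Q_{1-2\theta}$ and to $0$ outside $Q_{1-\theta}$. Choose $K=K_\e\in T\NN$ with
\[
\e K\to0,\qquad \frac{\e+\sigma_\e}{\e K}\to0 .
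\]
Then $K\to+\infty$. Put $\chi_k=\chi(k/K)$ and $A=Q_K\setminus Q_L$, where $L=T\lfloor(1-3\theta)K/T\rfloor$. For small $\e$ we have $|A|\le c\theta K^d$ and $\chi_k=0$ outside $Q_{K-2R}$. Also, $\chi_k=\chi_{k'}=1$ on each bond of $Q_K$ not contained in $A$.

Given $v$, $a\in\rr^m$ and $\xi$, set $r_k=v_k-a-\xi k$ and test $f^j_K(\xi)$ with $\psi_k=\chi_kr_k$. The increment of $\xi+\psi$ along $(k,k')$ is
\[
\chi_{k'}(v_k-v_{k'})+(1-\chi_{k'})\xi(k-k')+(\chi_k-\chi_{k'})r_k .
\]
Using \eqref{growth} and \eqref{coer} on the bonds contained in $A$, we obtain
\[
K^df^j_K(\xi)\le H(v,Q_K)+cH(v,A)+c|A|(1+|\xi|^p)+\frac{c(\theta)}{K^p}\sum_{k\in C_j\cap Q_K}|r_k|^p .
\]
Take $v=u^{\e,x}/\e$, $a=u(x)/\e$ and $\xi=\nabla u(x)$. By \eqref{close} and (S3), uniformly in $k\in C_j\cap Q_K$,
\[
\frac{\|r_k\|_{L^p(\Omega')}}{K}\le\frac{\sigma_\e+o(\e K)}{\e K}\to0 .
\]
We integrate over $\Omega'$, divide by $K^d$ and apply \eqref{avg2} to both $Q_K$ and $A$. This gives
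\[
\int_{\Omega'}f^j_K(\nabla u)\dx\le(1+c\theta)\,\e^dH(u^\e/\e,\Omega/\e)+c\theta\int_\Omega(1+|\nabla u|^p)\dx+o(1).
\]
Let $\e\to0$, using Fatou's lemma, and then let $\theta\to0$ and $\Omega'\uparrow\Omega$.

(ii) For $i\in K\ZZ^d$ let $\psi^i$ be a minimizer for $f^j_K(\nabla u(\e i))$, and set $u^\e_k=u(\e k)+\e\psi^i_{k-i}$ on $C_j\cap(i+Q_K)$. Taylor's formula and \eqref{pert} give
\[
H(u^\e/\e,i+Q_K)\le K^df^j_K(\nabla u(\e i))+c(K)\e .
\]
At most $cK^{d-1}$ bonds leave each cube. Each of them costs at most $c$, since the correctors vanish at its ends. Summing over the cubes that meet $\Omega/\e$ and multiplying by $\e^d$, we obtain a Riemann sum for the stated bound.
\end{proof}

\section{The interaction term}
For $z=(z_1,\ldots,z_N)\in\rr^{mN}$ and $M\in\NN$, let $\VV_M(z)$ consist of the functions on $\ZZ^d\cap Q_M$ that equal $z_j$ on $C_j$ for every $j$ and have zero increment along every strong bond in $Q_M$. As in \cite{BCP2}, set
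\[
\varphi_M(z)=M^{-d}\inf\{S(v,Q_M):v\in\VV_M(z)\}.
\]
No bond joins an anchored site to a floating one. So this is the sum of two independent problems, and the one on the floating sites does not involve $z$.

\begin{proposition}\label{phi}
The functions $\varphi_M$ are locally equi-Lipschitz, satisfy $0\le\varphi_M(z)\le c(1+|z|^p)$, and converge as $M\to+\infty$ to a function $\varphi$.
\end{proposition}

\begin{proof}
The choice $v=0$ outside $\CC$ gives the bound. Changing a test function only on $\CC$, we get from \eqref{pert} that $\varphi_M(z')\le\varphi_M(z)+c|z-z'|(1+|z|^p)$ for $z'$ near $z$. Let $K=T\lceil M/T\rceil$. As $L\to+\infty$, there are $(1+o(1))(L/T)^d$ cubes $t+Q_K\subset Q_L$ with $t\in T\ZZ^d$. On each of them every $v\in\VV_L(z)$ satisfies $S(v,t+Q_K)\ge M^d\varphi_M(z)$. Hence \eqref{avg1} gives $\liminf_L\varphi_L(z)\ge(M/K)^d\varphi_M(z)$, and we take the upper limit in $M$.
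\end{proof}

The next result joins optimal states for different values of $z$, without imposing boundary conditions on them.

\begin{proposition}[patching]\label{patch}
Let $K\in T\NN$, $K>6R$, and define $i(k)\in K\ZZ^d$ by $k^*\in i(k)+Q_K$. Let $I\subset K\ZZ^d$ be finite, let $U=\{k:i(k)\in I\}$, and let $z^i\in\rr^{mN}$ for $i\in I$. Then there is $v:U\to\rr^m$, constant on each island, with $v_k=z^{i(k)}_j$ for $k\in C_j\cap U$ and
\[
S(v,U)\le K^d\sum_{i\in I}\Bigl(\varphi(z^i)+\frac cK(1+|z^i|^p)\Bigr).
\]
\end{proposition}

\begin{proof}
We let $M\to+\infty$ with $K$, $I$ and the $z^i$ fixed. Choose $w^i\in\VV_M(z^i)$ with $S(w^i,Q_M)\le M^d\varphi_M(z^i)+1$. By the splitting noted above, we may take all the $w^i$ equal at the floating sites. Consider the vectors $t\in T\ZZ^d$ such that $t+i+Q_{K+4R}\subset Q_M$ for all $i\in I$. There are $(1+o(1))(M/T)^d$ of them. For each one, set
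\[
v^i_k=w^i_{k+t},\qquad v_k=v^{i(k)}_k .
\]
Then $v$ has the required values on $\CC$, and it is constant on each island because $i(k)$ is. With $A=Q_{K+4R}\setminus Q_{K-6R}$, we claim that
\begin{equation}\label{seam}
S(v,U)\le\sum_{i\in I}\Bigl(S(v^i,i+Q_K)+cS(v^i,i+A)+c|A|(1+|z^i|^p)\Bigr).
\end{equation}

Indeed, a term of $S(v,U)$ whose sites all lie in one cube $i+Q_{K-2R}$ is a term of $S(v^i,i+Q_K)$. If $k$ is a site of any other term and $i=i(k)$, then $k-i\in Q_{K+2R}\setminus Q_{K-4R}$, so that $B_k\subset i+A$. If that term is $g(k,v_k)$, or comes from a bond between floating sites, it is a term of $S(v^i,B_k)$. If it comes from a bond between anchored sites $k$ and $k'$, it is at most $c(1+|v_k|^p+|v_{k'}|^p)$, and we apply \eqref{anchor} to $v^{i(k)}$ at $k$ and to $v^{i(k')}$ at $k'$. Each site occurs in a bounded number of terms and the sets $B_k$ have bounded overlap, so \eqref{seam} follows.

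Now average \eqref{seam} over $t$. By \eqref{avg1}, applied to $w^i$ with $B=Q_M$, the means of $S(v^i,i+Q_K)$ and $S(v^i,i+A)$ are at most $K^d\varphi(z^i)+o(1)$ and $|A|\varphi(z^i)+o(1)$, respectively. Since $|A|\le cK^{d-1}$ and $\varphi(z^i)\le c(1+|z^i|^p)$, for large $M$ some $t$ gives the desired bound.
\end{proof}

\section{Statement of the result}
We write $u^\e\to u=(u_1,\ldots,u_N)$ if $u^\e\to u_j$ on $C_j$ for every $j$. All $\Gamma$-limits refer to this convergence.

For an island $D$ let $\mu_D=\min_\zeta G(\zeta,D)$. We collect minimizers into one periodic function $\zeta$ on $\ZZ^d\setminus\CC$, with $\zeta_k=0$ whenever $k=k^*$. Set $\mu=T^{-d}\sum_D\mu_D$, where the sum contains one island from each class modulo $T\ZZ^d$. Since $|\partial\Omega|=0$,
\begin{equation}\label{isl}
\lim_{\e\to0}\e^d\sum_{D\subset\Omega/\e}\mu_D=\lim_{\e\to0}\e^d\sum_{D\cap\Omega/\e\ne\emptyset}\mu_D=\mu|\Omega| .
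\end{equation}
The limit energy is
\[
F_{\hom}(u)=\sum_{j=1}^N\int_\Omega f^j_{\hom}(\nabla u_j)\dx+\mu|\Omega|+\int_\Omega\varphi(u_1,\ldots,u_N)\dx
\]
on $W^{1,p}(\Omega;\rr^m)^N$, and $+\infty$ elsewhere. The condition mentioned in the Introduction is the following.
\begin{itemize}
\item[(H)] If $k$ belongs to a floating island with at least two sites, then $\min\{g(k,\cdot),L\}$ is uniformly continuous for every $L>0$.
\end{itemize}

\begin{theorem}[double-porosity limit]\label{main}
Let $F_\e$ be given by \eqref{fe}, under the assumptions of Section {\rm\ref{not}}.

{\rm(i)} If {\rm(H)} holds, then $F_\e$ $\Gamma$-converges to $F_{\hom}$.

{\rm(ii)} In every case there are real numbers $\kappa_\e$ such that $F_\e+\kappa_\e$ $\Gamma$-converges to $F_{\hom}$. Consequently, $F_\e$ itself $\Gamma$-converges to $F_{\hom}$ if and only if $\kappa_\e\to0$.
\end{theorem}

Part (i) is proved in Sections \ref{low} and \ref{up}. Part (ii) is deduced from it in the Appendix.

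\begin{remark}
Condition (H) is empty if there are no floating islands, for instance if $P_0,\ldots,P_N$ all contain the coordinate vectors. For an arbitrary geometry, it holds if each $g(k,\cdot)$ either is uniformly continuous or tends to $+\infty$ at infinity.
\end{remark}

The two examples below are not used in the proof.

\begin{example}[condition (H) cannot be dropped in (i)]\label{ex1}
Let $d=p=2$, $m=N=1$, $T=5$, $P_0=\{0\}$, $P_1=\{0,\pm e_1,\pm e_2\}$ and $f=z^2$. Let $A_1$ consist of the sites with a coordinate in $5\ZZ$ and of the periodic translates of the island $\{a,b\}$, where $a=(2,2)$ and $b=(3,2)$. Take
\[
g(a,z)=\sin^2(z^2),\qquad g(b,z)=\cos^2(z^2),
\]
and $g=0$ off the islands. Then \eqref{growth} and \eqref{coer} hold and $\varphi\equiv1/25$, so $F_{\hom}(0)=|\Omega|/25$. Let $n=\lceil\e^{-3}\rceil$, and let $u^\e$ equal $\sqrt{n\pi}$ at the translates of $a$, $\sqrt{n\pi+\pi/2}$ at the translates of $b$, and $0$ elsewhere. Then $u^\e\to0$, while $F_\e(u^\e)\le c/(n\e^2)\to0$.
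\end{example}

\begin{example}[zero boundary data may change $\varphi$]
Let $d=m=N=1$, $p=2$, $T=6$, $A_1=2\ZZ$, $P_0=P_1=\{0,\pm2\}$ and $f=z^2/2$. Take $g(2n,z)=0$ and $g(2n+1,z)=8\,{\rm dist}^2(z,n/3+\ZZ)$. The choice $v_{2n+1}=n/3$ shows that $\varphi\le1/18$.

Suppose instead that $v$ vanishes at the first and last odd sites of $Q_M$. Let $a_n$ be a point of $n/3+\ZZ$ nearest to $v_{2n+1}$, and let $q_n=a_{n+1}-a_n\in1/3+\ZZ$. Then $q_n^2\ge2/9-q_n/3$ and $|\sum q_n|\le1$, while Young's inequality gives $\sum q_n^2\le\frac32S(v,Q_M)$. Hence $S(v,Q_M)/M\ge2/27-o(1)$, and $2/27>1/18$. So the passage to zero boundary data in \cite[Proposition 4.3]{BCP2} can fail for infinite floating components. Theorem \ref{main}(i) still applies here.
\end{example}

\section{Lower bound}\label{low}
Let $u^\e\to u$. We may assume that $F_\e(u^\e)$ has a finite limit, so that $u\in W^{1,p}(\Omega;\rr^m)^N$ by Lemma \ref{reg}. Theorem \ref{hard}(i) bounds the terms $H_j$, and \eqref{isl} bounds the term $G$. It remains to show that, along a subsequence,
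\begin{equation}\label{softlow}
\liminf_{\e\to0}\e^dS(u^\e,\Omega/\e)\ge\int_\Omega\varphi(u)\dx .
\end{equation}
By \eqref{close} and \eqref{coer}, as functions of $x$ in $L^p_{\rm loc}(\Omega)$,
\begin{equation}\label{ptw}
u^{\e,x}_k\to u_j(x)\quad\text{for }k\in C_j,\qquad
u^{\e,x}_k-u^{\e,x}_{k'}\to0\quad\text{for each strong bond }(k,k').
\end{equation}
Along a subsequence, these countably many limits all hold at almost every $x$. For such an $x$ and $M\in T\NN$ we claim that
\begin{equation}\label{claim}
\liminf_{\e\to0}S(u^{\e,x},Q_{M+2R})\ge M^d\varphi_M(u(x)).
\end{equation}

To prove it, we may assume that the left-hand side is a finite limit. Then the increments of $u^{\e,x}$ along all bonds in $Q_{M+2R}$ are bounded. By (R3) and \eqref{ptw}, so are its values at the anchored sites of $Q_M$. Define $v^\e\in\VV_M(u(x))$ by
\[
v^\e_k=u_j(x)\quad\text{on }C_j,\qquad v^\e_k=u^{\e,x}_{k^*}\quad\text{outside }\CC .
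\]
By \eqref{ptw}, $v^\e_k-u^{\e,x}_k\to0$ for every $k$. Replacing $u^{\e,x}$ with $v^\e$ therefore changes each of the finitely many terms of $S(\cdot,Q_M)$ by $o(1)$. For weak bonds and anchored sites this holds because the arguments are bounded. A floating site is either unchanged or covered by (H), which applies because $g(k,u^{\e,x}_k)$ is bounded. This proves \eqref{claim}.

For $\Omega'\Subset\Omega$, inequality \eqref{avg2}, Fatou's lemma and \eqref{claim} now give
\[
\liminf_{\e\to0}\e^dS(u^\e,\Omega/\e)\ge\Bigl(\frac M{M+2R}\Bigr)^d\int_{\Omega'}\varphi_M(u)\dx .
\]
Letting $M\to+\infty$ and $\Omega'\uparrow\Omega$, we obtain \eqref{softlow}.

\section{Upper bound}\label{up}
By Propositions \ref{fhom} and \ref{phi}, $F_{\hom}$ is continuous on $W^{1,p}(\Omega;\rr^m)^N$. The $\Gamma$-limsup is lower semicontinuous in $L^1_{\rm loc}$, by the usual diagonal argument. By (S2) it is then enough to consider $u\in C^\infty_c(\rr^d;\rr^{mN})$.

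Fix $K\in T\NN$, $K>6R$. Apply Proposition \ref{patch} with
\[
I=\{i\in K\ZZ^d:{\rm dist}(i,\Omega/\e)\le K\},\qquad z^i=u(\e i).
\]
The set $U$ contains the sites of $B_k$ for every $k\in\ZZ^d\cap\Omega/\e$. By convergence of Riemann sums, the resulting function $v=v^\e$ satisfies
\begin{equation}\label{vup}
\limsup_{\e\to0}\e^dS(v,U)\le\int_\Omega\varphi(u)\dx+\frac cK .
\end{equation}
Call an island in $U$ \emph{exceptional} if $g(k,v_k)>K$ at one of its sites. For small $\e$ there are at most $S(v,U)/K\le c\e^{-d}/K$ such islands. We define $u^\e$ as follows:
\begin{itemize}
\item on $C_j$ it is the function given by Theorem \ref{hard}(ii) for $u_j$;
\item on the exceptional islands $u^\e=v$;
\item at all other sites $u^\e=v+\e\zeta$.
\end{itemize}
Then $u^\e\to u$ and $|u^\e-v|\le c(K)\e$.

Since $v$ is constant on each island $D$, the value $G(u^\e/\e,D)$ is at most $c$ if $D$ is exceptional, and equals $\mu_D$ otherwise. By \eqref{isl},
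\begin{equation}\label{gup}
\limsup_{\e\to0}\e^dG(u^\e/\e,\Omega/\e)\le\mu|\Omega|+\frac cK .
\end{equation}

Next we compare $S(u^\e,\Omega/\e)$ with $S(v,\Omega/\e)$. By \eqref{pert} and \eqref{anchor}, the weak bonds and the anchored sites produce an increase of at most $c(K)\e\bigl(\e^{-d}+S(v,U)\bigr)=o(\e^{-d})$. At a floating site where $u^\e_k\ne v_k$, condition (H) applies and $g(k,v_k)\le K$. Taking $L=K+1$ in (H), we get $g(k,u^\e_k)\le g(k,v_k)+o(1)$, uniformly in $k$ by periodicity. Hence
\[
\e^dS(u^\e,\Omega/\e)\le\e^dS(v,U)+o(1).
\]
Together with Theorem \ref{hard}(ii), \eqref{vup} and \eqref{gup}, this gives
\[
\Gamma\text{-}\limsup_{\e\to0}F_\e(u)\le\sum_{j=1}^N\int_\Omega f^j_K(\nabla u_j)\dx+\mu|\Omega|+\int_\Omega\varphi(u)\dx+\frac cK .
\]
As $K\to+\infty$ the right-hand side tends to $F_{\hom}(u)$ by dominated convergence. This completes the proof of Theorem \ref{main}(i).\qed

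\section{Appendix}
\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
Replace $g$ by $0$ at the floating sites, and mark the resulting objects with a prime. Then (H) holds, so $F'_\e$ $\Gamma$-converges to $F'_{\hom}$. Since the cell problem splits, $\varphi-\varphi'$ is a constant $\gamma$, and $F_{\hom}=F'_{\hom}+\gamma|\Omega|$.

Likewise $F_\e=X_\e+Y_\e$ and $F'_\e=X_\e+Y'_\e$, where $X_\e$ depends only on the anchored values, and $Y_\e,Y'_\e\ge0$ only on the floating ones. The convergence $u^\e\to u$ places no restriction on floating values. So the lower and upper $\Gamma$-limits do not change when $Y_\e$ and $Y'_\e$ are replaced by their infima. The assertion follows with $\kappa_\e=\gamma|\Omega|+\inf Y'_\e-\inf Y_\e$.
\end{proof}

\end{document}
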